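\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{Var}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\tf}{\mathsf{F}}
\newcommand{\tg}{\mathsf{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

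\begin{document}

\title[Critical behavior at force--induced depinning]{Critical behavior at the force--induced depinning transition of disordered polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a directed polymer that interacts with a line of IID charges and is pulled at its endpoint. Giacomin and Toninelli showed that its free energy is the larger of those of a pinned and of a stretched polymer. We find the next term in this formula near the transition, together with the exact asymptotics of the mean and of the thermal variance of the detached length. The results hold for any relation between the size of the system and the distance to the critical curve. They prove, for the full model, the critical laws that Lubensky and Nelson derived from a Brownian approximation. We also show that disorder can produce any number of re-entrant transitions.
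\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A polymer bound to a defect line detaches when its endpoint is pulled hard enough. Giacomin and Toninelli \cite{GT} proved that the free energy is the maximum of two terms, one for the pinned and one for the stretched polymer, even when the charges on the line are quenched and random. They deduced that the transition is of first order, and gave a test for re-entrance based on the two ends of the critical curve. See \cite{CHP} for a review, and \cite{JW} for the analogous formula for homogeneous self-avoiding walks.

This formula locates the transition but does not describe it. Lubensky and Nelson \cite{LN1,LN2} predicted that with disorder the detached length diverges like $(f_c-f)^{-2}$, instead of $(f_c-f)^{-1}$. They replace the free energy of the bound part of the polymer by a Brownian motion, which gives a solvable model (see also \cite{CMY}). In that model the thermal variance diverges like $(f_c-f)^{-3}$. Kafri, Nelson and Polkovnikov \cite{KNP} recover both laws by replicas, neglecting the loops of the bound part, and propose a finite size scaling form. The rigorous fluctuation results that we know for the localized phase \cite{GTloc,GZ1,GZ2,GLZ} concern the model without force. To our knowledge the predictions above had not been proved for the polymer itself.

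We prove them here, with exact constants, at every temperature at which the critical force is positive, and we identify the finite size scaling functions. The charges need only have a fourth moment.

The main difficulty is the thermal variance. It is produced by rare samples in which two distant detachment points have free energies that differ by $O(1)$, a mechanism well known in the physics of Sinai's model \cite{LMF}. An invariance principle cannot see such samples. We need a local limit theorem, in the disorder, for the logarithm of the partition function. We show that, because of the loops, it holds in its non-lattice form even for charges $\pm1$.

Finally we show that the test of \cite{GT} can miss arbitrarily many re-entrant transitions.

\subsection{The model and the main result}
We use the setting of \cite{GT}. Let $S$ be the random walk started at $0$ whose steps are $\pm1$ with probability $p/2$ each and $0$ with probability $q=1-p$, where $0<p<1$. The law $K(\cdot)$ of its first return time to $0$ is positive and satisfies $K(n)\sim \sqrt{p/(2\pi)}\,n^{-3/2}$. The charges $\{\go_n\}_{n\in\Z}$ are IID with law $\bbP$. The polymer measure is
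\begin{equation}
\frac{\dd \bP_{N,\go}^{\gb,f}}{\dd\bP}(S)=\frac1{Z_{N,\go}^{\gb,f}}
\exp\Big(\gb\sum_{n=1}^N\go_n\mathbf 1_{S_n=0}+\gb fS_N\Big).
\end{equation}
We write $\bE_{N,\go}^{\gb,f}$ and $\bV_{N,\go}^{\gb,f}$ for the mean and the variance under this measure.

Let $Z_{0,N}$ be the partition function with $f=0$ restricted to $\{S_N=0\}$. For integrable charges $N^{-1}\log Z_{0,N}$ converges a.s.\ and in $L^1$ to a constant $\tf(\gb)\ge0$, which is continuous in $\gb$. The limit is the same without the restriction \cite[Ch.~4]{RP}. Put $\tg(y)=\log(p\cosh y+q)$. By \cite[Proposition 1.1]{GT},
\begin{equation}\label{eq:GT}
\log Z_{N,\go}^{\gb,f}=N\max\big(\tf(\gb),\tg(\gb f)\big)+o(N)\qquad\bbP\text{-a.s.},
\end{equation}
so the critical force is $f_c(\gb)=\gb^{-1}\tg^{-1}(\tf(\gb))$.

The distance to the transition and the detached length are
\[
\gep:=\tf(\gb)-\tg(\gb f),\qquad U:=N-\max\{n\le N:S_n=0\}.
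\]
To treat both sides of the transition at once, we set $m:=U$ if $\gep\ge0$ and $m:=N-U$ if $\gep<0$.

Let $B$ be a standard Brownian motion and let $\sigma>0$. Let $\theta_T(\gl)$ be the a.s.\ unique maximizer of $\sigma B_t-\gl t$ on $[0,T]$, and let $\Psi_T(\gl)$ be the expected maximum. We allow $T=\infty$ when $\gl>0$. The continuum limit of the Kac--Spitzer formula \cite{Sp} reads
\[
\Psi_T(\gl)=\int_0^T\bbE(\sigma B_t-\gl t)^+\frac{\dd t}t .
\]
Differentiating in $\gl$ gives
\[
-\Psi_T'(\gl)=\bbE\,\theta_T(\gl)=\int_0^T\bbP(\sigma B_t>\gl t)\dd t,\qquad
\Psi_T''(\gl)=\int_0^T\sqrt{\frac{t}{2\pi\sigma^2}}\;e^{-\gl^2t/(2\sigma^2)}\dd t .
\]

\begin{theorem}\label{th:main}
Assume that $\go_1$ is not constant, that $\bbE\go_1^4<\infty$ and that $\tf(\gb_0)>0$. Then, at $\gb=\gb_0$, the limit $\sigma^2:=\lim_NN^{-1}\Var(\log Z_{0,N})$ exists in $(0,\infty)$. Let $N\to\infty$ and $(\gb,f)\to(\gb_0,f_c(\gb_0))$, at arbitrary relative speeds. Then
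\begin{align}
\bbE\log Z_{N,\go}^{\gb,f}-N\max\big(\tf(\gb),\tg(\gb f)\big)&\sim\Psi_N(|\gep|),\label{eq:m0}\\
\bbE\,\bE_{N,\go}^{\gb,f}[m]&\sim-\Psi_N'(|\gep|),\label{eq:m1}\\
\bbE\,\bV_{N,\go}^{\gb,f}(m)&\sim\Psi_N''(|\gep|).\label{eq:m2}
\end{align}
If $|\gep|\sqrt N\to\gl<\infty$, the law of $m/N$ under $\bP_{N,\go}^{\gb,f}$ converges in distribution to the random Dirac mass at $\theta_1(\gl)$. If $|\gep|\sqrt N\to\infty$, the same holds for $\gep^2m$ and $\theta_\infty(1)$.
\end{theorem}

In the two extreme regimes the right-hand sides are asymptotically as follows.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
&\text{free energy correction}&\text{mean}&\text{thermal variance}\\ \hline
|\gep|\sqrt N\to\infty&\dfrac{\sigma^2}{2|\gep|}&\dfrac{\sigma^2}{2\gep^2}&\dfrac{\sigma^2}{|\gep|^3}\\
|\gep|\sqrt N\to0&\sigma\sqrt{\dfrac{2N}\pi}&\dfrac N2&\dfrac{2N^{3/2}}{3\sigma\sqrt{2\pi}}
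\end{array}
\]
At fixed temperature $\gep\sim\gb\,\tg'(\gb f_c)(f_c-f)$, so the first row is the prediction of \cite{LN1,LN2,KNP}. The transition is rounded in a window of width $N^{-1/2}$. At $f=f_c$ the detached fraction $U/N$ is asymptotically determined by the sample, and from sample to sample it follows the arcsine law.

As in \cite{GT}, we start by decomposing at the last contact. Splitting at the first return to $0$ gives
\[
\bE\big[e^{yS_j};\,S_1,\dots,S_j\ne0\big]=e^{j\tg(y)}h_j(y),\qquad
h_j(y):=1-\sum_{i=1}^jK(i)e^{-i\tg(y)} .
\]
We write $h_j=h_j(\gb f)$. Near the limit point in Theorem \ref{th:main} we have $1\ge h_j\ge1-e^{-\tg(\gb f)}\ge h_*$ for a constant $h_*>0$. With $W_n:=\log Z_{0,n}-n\tf(\gb)$ we get
\begin{equation}\label{eq:rep}
Z_{N,\go}^{\gb,f}=e^{N\tg(\gb f)}\sum_{n=0}^Nh_{N-n}\,e^{W_n+\gep n},
\end{equation}
and the $n$-th term is the weight of $\{U=N-n\}$.

\begin{rem}\rm
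Let $y_0=\gb_0f_c(\gb_0)$. The first two derivatives of $\log h_j(y)$ are bounded near $y_0$, uniformly in $j$. So, given $U$, the endpoint $S_N$ has mean $\tg'(\gb f)U+O(1)$ and variance $\tg''(\gb f)U+O(1)$. The theorem therefore also gives the force--extension curve and the susceptibility. Omitting indices,
\[
\bbE\,\bE S_N=\tg'(\gb f)\,\bbE\,\bE U+O(1),\qquad
\bbE\,\bV(S_N)\sim\tg'(y_0)^2\,\Psi_N''(|\gep|)+\tg''(y_0)\,\bbE\,\bE U .
\]
\end{rem}

In Sections \ref{sec:W}--\ref{sec:off} and in the Appendix the hypotheses of Theorem \ref{th:main} are in force, $\gb$ stays in a small neighborhood of $\gb_0$, and limits are taken with $\gb\to\gb_0$. The constants $c,C>0$ are uniform in that neighborhood, and $\|\cdot\|_r$ is the norm of $L^r(\bbP)$.

\section{The case without force}\label{sec:W}

By \eqref{eq:rep} we have to understand the process $W$. For an interval $I\subset[0,\infty)$ put $\osc(I)=\max_{i,j\in I\cap\Z}|W_i-W_j|$, with $\osc(\emptyset)=0$. The next two lemmas are proved in the Appendix. The first is a functional version of the central limit theorem of \cite{GTloc}, under a weaker assumption on the charges.

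\begin{lemma}\label{th:IP}
We have $|\bbE W_n|\le C$, and $\|\osc(I)\|_4\le C\sqrt M$ if $I$ has length at most $M$. The limit $\sigma^2$ exists in $(0,\infty)$. For any integers $n_0=n_0(M)\ge0$, the linearly interpolated process $M^{-1/2}(W_{n_0+Mt}-W_{n_0})$ converges in law in $C[0,1]$ to $\sigma B$ as $M\to\infty$.
\end{lemma}

The second is a conditional local limit theorem. Let $g_t$ be the density of $\sigma B_t$, and let
\[
\phi(x):=\frac{e^x}{(1+e^x)^2}.
\]
This is an even Schwartz function with $\int\phi=1$ and $|\phi'(x)|\le\phi(x)\le e^{-|x|}$.

\begin{lemma}\label{th:LLT}
Let $J=(a,a+\ell]$, with integers $a\ge0$ and $\ell$ large. There are a $\sigma$-field $\cG$ and random variables $\tilde Y_j$, $j\ge1$, with the following properties.
\begin{enumerate}
\item $\tilde Y_j$ is $\cG$-measurable for $j\notin J$.
\item $\cE:=\sum_{j\ge1}|W_j-W_{j-1}-\tilde Y_j|$ satisfies $\|\cE\|_4\le C/\ell$.
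\item With $\Sigma:=\sum_{j\in J}\tilde Y_j$, the random variable
\[
\eta:=\sup_{x\in\R}\Big|\sqrt\ell\;\bbE[\phi(x+\Sigma)\,|\,\cG]-g_1(x/\sqrt\ell)\Big|
\]
tends to $0$ in $L^8$ as $\ell\to\infty$ and $\gb\to\gb_0$, uniformly in $a$.
\end{enumerate}
\end{lemma}

Here is how $\phi$ enters. Let $\mu$ be a probability on a finite interval of non-negative integers, with $\mu(n)$ proportional to $e^{W_n}$ times a deterministic positive weight. Let $A_-\subset[0,a]$ and $A_+\subset[b,\infty)$ be non-empty subsets of that interval, where $a<b$ are integers. Then
\begin{equation}\label{eq:phi}
\mu(A_-)\mu(A_+)=\phi(\Delta)\,\mu(A_-\cup A_+)^2,\qquad\Delta:=\log\frac{\mu(A_+)}{\mu(A_-)} .
\end{equation}
Writing $n$ as a sum of indicators $\mathbf 1_{n\ge i}$ shows that the variance is a sum of such products:
\begin{equation}\label{eq:var}
\Var_\mu(n)=\sum_{i,j}\mu(n<i\wedge j)\,\mu(n\ge i\vee j).
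\end{equation}

Given $J\subset(a,b]$, we use a tilde for quantities computed from $\tilde W_n=\sum_{j\le n}\tilde Y_j$ instead of $W_n$. By Lemma \ref{th:LLT},
\begin{equation}\label{eq:tilde}
|\Delta-\tilde\Delta|\le\cE,\qquad\tilde\Delta=\Gamma+\Sigma\quad\text{with $\Gamma$ $\cG$-measurable.}
\end{equation}

\begin{lemma}\label{th:apriori}
For $M\ge1$, $z>0$ and every interval $I$ of length at most $M$,
\[
\bbE\,\phi(\Delta)\le\frac C{\sqrt{b-a}},\qquad
\bbE\big[\phi(\Delta);\,\osc(I)\ge z\sqrt M\big]\le\frac{Cz^{-7/2}}{\sqrt{b-a}} .
\]
The constant does not depend on the weights or on $A_\pm$.
\end{lemma}

\begin{proof}
We prove the second bound. The first is obtained in the same way, with no event. For bounded $b-a$ it suffices to use Markov's inequality and Lemma \ref{th:IP}, so let $b-a$ be large.

Put $d=\lfloor(a+b)/2\rfloor$. On the event in question, $E:=\{\osc(I')\ge z\sqrt M/2\}$ occurs for $I'=I\cap[0,d]$ or for $I'=I\cap[d,\infty)$. We bound the two contributions separately, with $J=(d,b]$ for the first and $J=(a,d]$ for the second. In both cases the event
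\[
\tilde E:=\{\widetilde{\osc}(I')+1\ge z\sqrt M/2\}
\]
belongs to $\cG$, and both $E$ and $\tilde E$ have probability at most $Cz^{-4}$. On $E\cap\{\cE\le1\}$ the event $\tilde E$ occurs and $\phi(\Delta)\le e\,\phi(\tilde\Delta)$. Conditioning on $\cG$ and using \eqref{eq:tilde}, we find
\[
\bbE[\phi(\Delta);E]\le e\,\ell^{-1/2}\,\bbE\big[g_1(0)+\eta;\,\tilde E\big]+\bbP(E)^{7/8}\,\bbP(\cE>1)^{1/8}.
\]
H\"older's inequality and Lemma \ref{th:LLT} bound both terms by $C\ell^{-1/2}z^{-7/2}$.
\end{proof}

\section{The critical case}\label{sec:crit}

For $0\le j\le N$ set $(\bar W_j,\bar h_j)=(W_{N-j}-W_N,h_j)$ if $\gep\ge0$, and $(\bar W_j,\bar h_j)=(W_j,h_{N-j})$ if $\gep<0$. For $M\le N$ let
\[
\cZ_M:=\sum_{j=0}^M\bar h_j\,e^{\bar W_j-|\gep|j},
\]
and let $\mu_M$ be the probability on $\{0,\dots,M\}$ proportional to the terms of this sum. By \eqref{eq:rep}, $\mu_N$ is the law of $m$ under the polymer measure. Since $\bbE W_N$ is bounded, we also have
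\begin{equation}\label{eq:ZZ}
\bbE\log Z_{N,\go}^{\gb,f}-N\max\big(\tf(\gb),\tg(\gb f)\big)=\bbE\log\cZ_N+O(1).
\end{equation}
Passing to subsequences, we may assume that $\gep$ has constant sign and that $|\gep|\sqrt N$ has a limit in $[0,\infty]$. Brownian scaling gives
\begin{equation}\label{eq:scal}
\Psi^{(r)}_{LT}(\gl/\sqrt L)=L^{(r+1)/2}\,\Psi_T^{(r)}(\gl),\qquad r=0,1,2 .
\end{equation}
So, when that limit is finite, Theorem \ref{th:main} is the case $M=N$ of the following statement.

\begin{proposition}\label{th:window}
Let $M\le N$, $M\to\infty$ and $|\gep|\sqrt M\to\gl<\infty$. Then the law of $m/M$ under $\mu_M$ converges in distribution to $\gd_{\theta_1(\gl)}$, and
\[
\frac{\bbE\log\cZ_M}{M^{1/2}}\to\Psi_1(\gl),\qquad
\frac{\bbE\,\mu_M[m]}M\to-\Psi_1'(\gl),\qquad
\frac{\bbE\Var_{\mu_M}(m)}{M^{3/2}}\to\Psi_1''(\gl).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{th:IP} and time reversal, $M^{-1/2}(\bar W_{Mt}-|\gep|Mt)$ converges in law to $\sigma B_t-\gl t$. Its maximum is bounded in $L^4$ and differs from $M^{-1/2}\log\cZ_M$ by $O(M^{-1/2}\log M)$. This gives the limit of $\bbE\log\cZ_M$. The limiting maximizer is unique, so Laplace's principle gives the limit law of $m/M$. Bounded convergence then gives the mean.

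For the variance we return to the variable $n$ of \eqref{eq:rep}. We deal with the probability $\mu(n)\propto h_{N-n}e^{W_n+\gep n}$ on $[n_0,n_0+M]$, where $n_0\in\{0,N-M\}$. For the rest of the proof the $h_j$ are arbitrary deterministic numbers in $[h_*,1]$, and $\gep$ is a free parameter with $\gep\sqrt M\to\gl\in\R$. As $\Psi_1''$ is even, it suffices to show that $M^{-3/2}\bbE\Var_\mu(n)\to\Psi_1''(\gl)$. The interpolated path
\[
w_M(r):=M^{-1/2}(W_{n_0+Mr}-W_{n_0}+\gep Mr),\qquad r\in[0,1],
\]
converges in law to $B^\gl_r:=\sigma B_r+\gl r$.

Fix $0<s<t<1$. Let $a=n_0+\lceil sM\rceil-1$, $b=n_0+\lceil tM\rceil$, $A_-=[n_0,a]$ and $A_+=[b,n_0+M]$. We study the finite measures on $C[0,1]$ given by
\[
\nu_M(\cdot):=\sqrt M\;\bbE\big[\phi(\Delta);\,w_M\in\cdot\,\big].
\]

\smallskip\noindent
{\it Step 1: tightness.} The total masses are bounded by Lemma \ref{th:apriori}. Cover $[n_0,n_0+M]$ by $O(1/\gd)$ intervals of length at most $\gd M$. By the same lemma, the paths for which $W$ oscillates by more than $x\sqrt M$ on one of these intervals have mass at most $C_{s,t}\,x^{-7/2}\gd^{3/4}$. Since $w_M(0)=0$, the sequence is tight. Let $\nu$ be a limit point.

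\smallskip\noindent
{\it Step 2: the limit is unique.} Take $s<s'<t'<t$. For a path $w$ let
\[
w^\circ(r)=w(r\wedge s')+w(r\vee t')-w(t')
\]
be the path with its increments on $[s',t']$ removed. Apply Lemma \ref{th:LLT} with $J=(n_0+\lceil s'M\rceil,\,n_0+\lfloor t'M\rfloor]$. Then $\tilde w_M^\circ$ is $\cG$-measurable. Replacing logarithms of sums by maxima, we see that the variable $\Gamma$ of \eqref{eq:tilde} satisfies, in probability,
\[
\frac\Gamma{\sqrt M}-\Upsilon(\tilde w_M^\circ)\to0,\qquad
\Upsilon(w):=\max_{[t,1]}w-\max_{[0,s]}w+\gl(t'-s').
\]
Let $H$ be bounded and Lipschitz on $C[0,1]$. Adding tildes changes $\sqrt M\,\bbE[\phi(\Delta)H(w_M^\circ)]$ by $O(\sqrt M\,\bbE\cE)=o(1)$. We then condition on $\cG$ and use Lemma \ref{th:LLT}(3). This yields
\begin{equation}\label{eq:nu}
\int H(w^\circ)\,\nu(\mathrm dw)=\bbE\Big[H\big((B^\gl)^\circ\big)\,g_{t'-s'}\big(\Upsilon((B^\gl)^\circ)\big)\Big].
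\end{equation}
As $t'\downarrow s'$ we have $w^\circ\to w$ uniformly, so these identities determine $\nu$. Thus $\nu_M\to\nu$, and $\nu$ depends only on $s$, $t$, $\gl$ and $\sigma$.

\smallskip\noindent
{\it Step 3: the variance converges.} Let $\Xi(w)=\max_{[0,s]\cup[t,1]}w-\max_{[s,t]}w$. Both $\Delta$ and $\mu(A_-\cup A_+)$ are functions of the path $w_M$. Whenever $w_M\to w$ uniformly, we have $\Delta/\sqrt M\to\max_{[t,1]}w-\max_{[0,s]}w$. If in addition $\Xi(w)\ne0$, then $\mu(A_-\cup A_+)\to\mathbf 1_{\Xi(w)>0}$.

We claim that $\nu(\Xi=0)=0$. Since $\phi(x)\le e^{-|x|}$, we have $\max_{[0,s]}w=\max_{[t,1]}w$ for $\nu$-almost every $w$. With $u=(s+t)/2$, the equality $\Xi(w)=0$ then forces
\[
\max_{[0,s]}w=\max_{[s,u]}w\qquad\text{or}\qquad\max_{[u,t]}w=\max_{[t,1]}w .
\]
Both events are null for $B^\gl$. By \eqref{eq:nu} with $s'>u$, the law under $\nu$ of $w$ on $[0,u]$ is absolutely continuous with respect to that of $B^\gl$. By \eqref{eq:nu} with $t'<u$, the same is true of the increments on $[u,1]$. This proves the claim.

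By \eqref{eq:phi} and the extended continuous mapping theorem,
\[
\sqrt M\;\bbE[\mu(A_-)\mu(A_+)]\to\nu(\Xi>0).
\]
The left-hand side is at most $C(t-s)^{-1/2}$ by Lemma \ref{th:apriori}. So \eqref{eq:var} and dominated convergence show that $M^{-3/2}\bbE\Var_\mu(n)$ converges to
\[
v(\gl):=2\iint_{0<s<t<1}\nu(\Xi>0)\dd s\dd t .
\]

\smallskip\noindent
{\it Step 4: the value of the limit.} Put
\[
\psi_M(\gl):=M^{-1/2}\,\bbE\log\sum_{j=0}^Mh_{N-n_0-j}\exp\big(W_{n_0+j}-W_{n_0}+\gl j/\sqrt M\big).
\]
Step 3 says that $\psi_M''(\gl_M)\to v(\gl)$ whenever $\gl_M\to\gl$. Hence $v$ is continuous and $\psi_M''\to v$ locally uniformly. As at the start of the proof, $\psi_M(\gl)\to\Psi_1(-\gl)$ for every $\gl$. Therefore $v(\gl)=\Psi_1''(-\gl)=\Psi_1''(\gl)$.
\end{proof}

\section{The off-critical case}\label{sec:off}

Now let $|\gep|\sqrt N\to\infty$ and put $L=\gep^{-2}$, so that $1\ll L\ll N$. We show that values of $m$ much larger than $L$ can be discarded.

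\begin{proposition}\label{th:cut}
Let $R\ge2$, $L\ge1$ and $M=\lfloor RL\rfloor\le N$. Then $\bbE\,\mu_N(m>M)\le CR^{-2}$, and
\begin{align}
0\le\bbE\log\cZ_N-\bbE\log\cZ_M&\le CL^{1/2}R^{-1}+C\log(2L),\label{eq:c0}\\
0\le\bbE\,\mu_N[m]-\bbE\,\mu_M[m]&\le CLR^{-1},\label{eq:c1}\\
\bbE\big|\Var_{\mu_N}(m)-\Var_{\mu_M}(m)\big|&\le CL^{3/2}R^{-1/4}.\label{eq:c2}
\end{align}
\end{proposition}

\begin{proof}
For $u\ge L$ let $\cB_u$ be the event that $\bar W_j>|\gep|j/2$ for some $j\in[u,N]$. Let $O_i$ be the oscillation of $\bar W$ on $[0,2^iu\wedge N]$. On $\cB_u$ we have $O_i\ge|\gep|2^iu/4$ for some $i\ge1$. We use Lemmas \ref{th:IP} and \ref{th:apriori}, with $z=\frac14(2^iu/L)^{1/2}$, and sum over $i$. This gives
\begin{equation}\label{eq:bad}
\bbP(\cB_u)\le C(L/u)^2,\qquad\bbE[\phi(\Delta);\cB_u]\le C(b-a)^{-1/2}(L/u)^{7/4}
\end{equation}
for every $\Delta$ as in \eqref{eq:phi}. The orientation of the interval plays no role, because $\phi$ is even. Outside $\cB_u$, since $\cZ_N\ge h_*$,
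\begin{equation}\label{eq:good}
\mu_N(m\ge u)\le C\sqrt L\,e^{-u/(2\sqrt L)}\le Cu^{-1/2}(L/u)^2 .
\end{equation}
Hence $\bbE\,\mu_N(m\ge u)\le C(L/u)^2$. This proves the first claim. It also proves \eqref{eq:c1}, since $0\le\mu_N[m]-\mu_M[m]\le\mu_N[m\mathbf 1_{m>M}]$.

Next, $1\le\cZ_N/\cZ_M\le1+C\sqrt L\exp\big(\max_{j\ge M}(\bar W_j-|\gep|j/2)^+\big)$. Taking $u=M$, the expectation of this maximum is at most
\[
\sum_{i\ge1}\bbE\big[O_i;\,O_i\ge|\gep|2^iM/4\big]\le C\sum_{i\ge1}\frac{(2^iM)^2}{(|\gep|2^iM)^3}\le\frac{C\sqrt L}R .
\]
This proves \eqref{eq:c0}.

For \eqref{eq:c2} we compare the two expansions \eqref{eq:var} term by term. Each pair $0\le a<b$ occurs at most twice, through the product $\mu(m\le a)\mu(m\ge b)$.

If $b>M$ the product vanishes for $\mu_M$. For $\mu_N$ we use \eqref{eq:phi} and \eqref{eq:bad} on $\cB_b$, and \eqref{eq:good} on its complement. The expected product is at most $C(b-a)^{-1/2}(L/b)^{7/4}$. These terms sum to at most $CL^{7/4}M^{-1/4}$.

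If $b\le M$, we bound each of the two products on $\cB_M$ by \eqref{eq:phi} and \eqref{eq:bad}. Outside $\cB_M$ we use that they differ by at most $2\mu_N(m>M)$, together with \eqref{eq:good}. The expected absolute difference is at most $C(b-a)^{-1/2}R^{-7/4}$. These terms sum to at most $CM^{3/2}R^{-7/4}$. Both sums are $O(L^{3/2}R^{-1/4})$.
\end{proof}

\noindent{\it End of the proof of Theorem \ref{th:main}.}
Fix $R\ge2$ and let $M=\lfloor RL\rfloor$. By Proposition \ref{th:window} and \eqref{eq:scal},
\[
\frac{\bbE\log\cZ_M}{L^{1/2}}\to\Psi_R(1),\qquad
\frac{\bbE\,\mu_M[m]}{L}\to-\Psi_R'(1),\qquad
\frac{\bbE\Var_{\mu_M}(m)}{L^{3/2}}\to\Psi_R''(1),
\]
and the law of $m/L$ under $\mu_M$ converges in distribution to $\gd_{\theta_R(1)}$. Let $R\to\infty$. By Proposition \ref{th:cut} the same limits hold with $N$ in place of $M$ and $\infty$ in place of $R$. Finally, \eqref{eq:scal} gives $\Psi_N^{(r)}(|\gep|)\sim L^{(r+1)/2}\Psi_\infty^{(r)}(1)$. Together with \eqref{eq:ZZ}, this proves \eqref{eq:m0}--\eqref{eq:m2}. \qed

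\section{Multiple re-entrance}

Theorem \ref{th:main} also applies when the critical curve is crossed by changing the temperature at fixed force. We now ask how many crossings there can be. Put $Q=\frac12\sum_{j\ge1}2^{-j}\log K(j)$. For symmetric charges $\pm1$, \cite[Proposition 4.1]{GT} obtains re-entrance when $Q>\log(p/2)$, by comparing the two ends of the critical curve. In the examples checked numerically there, the curve is monotone whenever this kind of test fails. That is not so in general.

\begin{proposition}\label{th:reent}
Let $0<p<1$.
\begin{enumerate}
\item For every $k\ge1$ and $0<f_-<f_+$ there are a symmetric charge law with finite support in $\{|x|\ge1\}$ and $\gb_1>\dots>\gb_{2k}>0$ such that $f_c(\gb_j)<f_-$ for odd $j$ and $f_c(\gb_j)>f_+$ for even $j$. For this law $f_c(\gb)\to0$ as $\gb\searrow0$, and
\begin{equation}\label{eq:lowT}
f_c(\gb)\stackrel{\gb\to\infty}=\bbE\go_1^++\frac{Q-\log(p/2)}\gb+o(1/\gb).
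\end{equation}
\item There is a symmetric integrable law with $\liminf_{\gb\searrow0}f_c(\gb)=0$ and $\limsup_{\gb\searrow0}f_c(\gb)=\infty$. For this law there are infinitely many transitions at every force $f>0$.
\end{enumerate}
\end{proposition}

Since $Q\le\frac14\log q$, the coefficient of $1/\gb$ in \eqref{eq:lowT} is negative for small $q$. Both ends of the curve are then those of an increasing function of $\gb$. Nevertheless every $f\in[f_-,f_+]$ has at least $2k-1$ transitions.

\begin{proof}
We use three standard facts.

(a) If two charge laws are coupled, their free energies at $\gb$ differ by at most $\gb\,\bbE|\go_1-\go_1'|$.

(b) For a bounded symmetric law $f_c(\gb)\to0$ as $\gb\searrow0$. Indeed, as in \cite[Section 4]{GT}, Jensen's inequality bounds $\tf(\gb)$ by the homogeneous free energy with reward $\log\bbE e^{\gb\go_1}=O(\gb^2)$, and that free energy is $O(\gb^4)$.

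(c) Suppose that the sites of an IID set of density $\varrho$ carry the charge $x$. Keeping only the paths whose contacts are exactly these sites, the law of large numbers and Jensen's inequality give $\tf(\gb)\ge\varrho\,\big(\gb x-\frac32\log(1/\varrho)-C\big)$.

Start from the symmetric law on $\{\pm1\}$, and suppose that $\gb_1,\dots,\gb_{2j-2}$ have been found. By (b) there is a smaller $\gb_{2j-1}$ with $f_c(\gb_{2j-1})<f_-$. Now replace each charge independently by $\varrho^{-3/4}$ or by $-\varrho^{-3/4}$, each with probability $\varrho$. The $L^1$ size of this change tends to $0$ with $\varrho$. So by (a) the strict inequalities already obtained survive if $\varrho$ is small. At $\gb=\gb_{2j}:=\varrho^{2/3}$, (c) gives $\tf(\gb)/\gb^2\ge\frac12\varrho^{-5/12}$ for small $\varrho$. As $\tg(y)\le y^2/2$, we have $f_c(\gb)\ge\sqrt{2\tf(\gb)}/\gb>f_+$ for small $\varrho$. This completes the induction.

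For \eqref{eq:lowT}, note that $Z^{\gb,0}_{N,\go}\exp(-\gb\sum_{n=1}^N\go_n^+)$ is non-increasing in each $|\go_n|$ when the signs are fixed. Let $\tf_\pm$ be the free energy for symmetric charges $\pm1$. If $1\le|\go_1|\le x$, it follows that
\[
\tf_\pm(x\gb)-x\gb/2\le\tf(\gb)-\gb\,\bbE\go_1^+\le\tf_\pm(\gb)-\gb/2 .
\]
Both bounds tend to $Q$ by \cite[Lemma 4.3]{GT}. Since $\tg(y)=y+\log(p/2)+o(1)$ as $y\to\infty$, we get \eqref{eq:lowT}.

For (2), continue the induction indefinitely, with thresholds $1/j$ and $j$ at step $j$. Choose the changes summable in $L^1$, and so small that their tails preserve each earlier inequality, as (a) allows. The limiting law has the required property.
\end{proof}

\section{Generalizations}

The proof of Theorem \ref{th:main} uses the walk in two ways only. One is the representation \eqref{eq:rep}, with deterministic weights in $[h_*,1]$. The other is that, for some $c_0,\kappa>0$,
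\begin{equation}\label{eq:K}
\begin{gathered}
\sum_nK(n)\le1,\qquad K(n)\ge c_0n^{-\kappa},\\
K(i+j)\ge c_0K(i)K(j),\qquad K(n+1)\le K(n)/c_0 .
\end{gathered}
\end{equation}
Every positive, regularly varying sub-probability $K$ satisfies \eqref{eq:K}. In particular the theorem holds for the other disordered models of \cite{GT}.

With a hard wall, $K(n)$ is halved for $n\ge2$. The weight $h_j$ becomes the probability that the exponentially tilted walk stays positive for $j$ steps. It is bounded below because that walk has positive drift.

For the simple random walk in dimension $1$ or $2$, contacts occur at even times, and $n\mapsto K(2n)$ is regularly varying (see \cite[Sections 2 and 5]{GT}). The formula for $h_j$ is unchanged, with $\tg$ the logarithmic moment generating function of a step in the direction of the force. We apply the proof to the even sites, defining $\sigma^2$ along even $N$. This replaces $(N,\gep,\sigma^2)$ by $(\lfloor N/2\rfloor,2\gep,2\sigma^2)$ and measures lengths in units of $2$, so the conclusions are unchanged.

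\appendix
\section{Proofs and technical estimates}

For $a<b$, a configuration on $[a,b]$ is a set of contacts $\{a=t_0<\dots<t_r=b\}$. Its weight is $\prod_{i=1}^rK(t_i-t_{i-1})e^{\gb\go_{t_i}}$, and its gaps are the intervals $(t_{i-1},t_i)$. Let $Z_{a,b}$ be the total weight, with $Z_{a,a}=1$, and let $\bP_{a,b}$ be the corresponding probability. Put
\[
\hat Z_{a,b}:=e^{-\gb\go_b}Z_{a,b},\qquad Y_{a,n}:=\log\frac{Z_{a,n}}{Z_{a,n-1}}-\tf(\gb)\quad(a<n).
\]
Thus $Y_{a,n}$ depends only on the charges in $(a,n]$, and $W_n-W_{n-1}=Y_{0,n}$.

\subsection{Loss of memory}
Negative moments of the partition function and the coupling of two replicas are the tools of \cite{GTloc,GZ1}, where exponential moments are assumed. We give a short version that suffices here.

\begin{lemma}\label{th:mem}
We have $\bbE[1/\hat Z_{0,n}]\le Ce^{-cn}$ and $\|Y_{a,n}\|_4\le C$. With $\vartheta=1/(1+4\kappa)$,
\begin{equation}\label{eq:mem}
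\|Y_{a,n}-Y_{a',n}\|_4\le C\exp\big(-c(n-a)^\vartheta\big)\qquad(a'\le a<n).
\end{equation}
\end{lemma}

\begin{proof}
Concatenate two configurations and delete the contact at the junction. By \eqref{eq:K} this gives
\begin{equation}\label{eq:super}
\hat Z_{a,d}\ge c_0\hat Z_{a,b}\hat Z_{b,d}\qquad(a<b<d).
\end{equation}
Since $\tf(\gb_0)>0$, there is $r$ with $\bbE\log(c_0\hat Z_{0,r})>0$ at $\gb_0$. Since $\hat Z_{0,r}\ge K(r)$, we get $\bbE(c_0\hat Z_{0,r})^{-s}<1$ for some $s\in(0,1)$. By bounded convergence this holds uniformly near $\gb_0$. By \eqref{eq:super} and independence, $\bbE\hat Z_{0,n}^{-s}\le Ce^{-cn}$. As $\hat Z_{0,n}^{-1}\le K(n)^{s-1}\hat Z_{0,n}^{-s}$, the first claim follows. Comparing a gap with all the ways of filling it, we also have
\begin{equation}\label{eq:gap}
\bP_{a,b}\big((i,j)\text{ is a gap}\big)\le K(j-i)/\hat Z_{i,j}\le1/\hat Z_{i,j}.
\end{equation}

Let $b=n-1>a$, and let $l$ denote the length of the last gap. Decomposing at the last contact before $n$ gives
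\begin{equation}\label{eq:Y}
Y_{a,n}+\tf(\gb)=\gb\go_n+\log\Big(K(1)+e^{-\gb\go_b}\,\bE_{a,b}\Big[\frac{K(l+1)}{K(l)}\Big]\Big).
\end{equation}
The ratio lies between two positive constants. So $|Y_{a,n}|\le C(1+|\go_n|+|\go_{n-1}|)$, and this bound is also true for $n=a+1$. It remains to prove \eqref{eq:mem} when $k:=b-a$ is large.

Let $(\tau,\tau')$ have law $\bP^{(2)}:=\bP_{a,b}\otimes\bP_{a',b}$, and let $\pi$ be the probability that they have no common point in $(a,b)$. If they have one, we exchange their parts to the right of the first such point. This is a measure preserving involution, and it exchanges the two last gaps. So \eqref{eq:Y} gives $|Y_{a,n}-Y_{a',n}|\le C\pi$. As $\pi\le1$, it suffices to show that $\bbE\pi\le Ce^{-ck^\vartheta}$.

Let $H$ be the event that there is no common point in $(a,b)$ and that all gaps of $\tau$ and $\tau'$ ending in $(a,b]$ have length at most $k^\vartheta$. By \eqref{eq:gap},
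\[
\bbE\pi\le\bbE\,\bP^{(2)}(H)+Cke^{-ck^\vartheta}.
\]
Fix $x_0$ with $\bbP(\go_1\ge x_0)\ge1/2$, and let $\Lambda=\{j\in(a,b):\go_j\ge x_0\}$. On $H$, each successive insertion of a point of $\Lambda$ in a configuration multiplies its weight by at least $\gd:=ck^{-2\kappa\vartheta}\le1$. For $A\subset\Lambda$, the map $(\tau,\tau')\mapsto(\tau\cup A,\tau'\cup A)$ is at most $3^{|A|}$-to-one on $H$. In its image the set of common points in $(a,b)$ is exactly $A$, so different sets $A$ give disjoint images. Therefore
\[
1\ge\bP^{(2)}(H)\sum_{A\subset\Lambda}(\gd^2/3)^{|A|}=\bP^{(2)}(H)\,(1+\gd^2/3)^{|\Lambda|}.
\]
Averaging gives $\bbE\,\bP^{(2)}(H)\le e^{-c\gd^2k}$, and $\gd^2k$ is of order $k^\vartheta$.
\end{proof}

By \eqref{eq:mem}, $X_n:=\lim_{a\to-\infty}Y_{a,n}$ exists in $L^4$. The sequence $X$ is stationary, ergodic and adapted to $\cF_n:=\sigma(\go_j:j\le n)$. The bound \eqref{eq:mem} remains true with $X_n$ in place of $Y_{a',n}$. Each $Y_{a,n}$ is $L^4$-continuous in $\gb$, and hence so is $X_n$.

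\subsection{The effect of one charge is not lattice valued}
Let $\go'$ be $\go$ with $\go_0$ replaced by an independent copy $\go_0'$. Define
\[
D:=\sum_{j\ge0}\big(X_j(\go)-X_j(\go')\big),\qquad
D_k:=\sum_{j=0}^{k-1}\big(Y_{j-k,j}(\go)-Y_{j-k,j}(\go')\big).
\]
For $j\ge1$ the variable $Y_{0,j}$ does not depend on $\go_0$. So by \eqref{eq:mem} the series converges in $L^4$, uniformly in $\gb$, and $D$ is $L^4$-continuous in $\gb$. By \eqref{eq:mem} again, in $L^4$ and uniformly in $\gb$,
\begin{equation}\label{eq:D}
D=\lim_kD_k=\lim_k\sum_{j=0}^k\big(Y_{-k,j}(\go)-Y_{-k,j}(\go')\big)=\lim_k\log\frac{Z_{-k,k}(\go)}{Z_{-k,k}(\go')} .
\end{equation}

\begin{lemma}\label{th:lattice}
At $\gb=\gb_0$ the support of the law of $D$ contains an infinite bounded set. Moreover, for every $\xi_0>0$ there is $c>0$ such that, for $k$ large and $\gb$ close enough to $\gb_0$,
\begin{equation}\label{eq:cos}
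\bbE\cos(\xi D_k)\le1-c\xi^2\qquad(|\xi|\le\xi_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gb=\gb_0$. Some $x$ in the support of $\go_1$ satisfies $e^{\gb x}\sum_nK(n)>1$, since otherwise $Z_{0,n}\le1$ and $\tf(\gb)=0$. Choose $\alpha>0$ such that $K_x(n):=K(n)e^{\gb x-\alpha n}$ is a probability. Let $u(n)$ be the probability that the renewal process with this inter-arrival law visits $n$. By the renewal theorem $u(n)\to\rho>0$. If all charges equal $x$, then $Z_{0,n}=e^{\alpha n}u(n)$.

We claim that $u(n)\ne\rho$ for infinitely many $n$. Otherwise $\sum_{n\ge0}u(n)z^n=(1-\sum_nK_x(n)z^n)^{-1}$ is a rational function, and so is $\sum_nK(n)z^n$. The latter is bounded in the unit disk, so it has no pole in the closed disk. Then $K$ decays exponentially, which contradicts \eqref{eq:K}.

Let $\go^R$ be $\go$ with the charges in $[-R,R]$ set equal to $x$. Using \eqref{eq:super} at $\pm R$ and Lemma \ref{th:mem}, we get $\bbE[1/\hat Z_{i,j}(\go^R)]\le Ce^{-c(j-i)}$, uniformly in $R$. For $k>R$ let $\bP^R$ be the measure $\bP_{-k,k}$ with charges $\go^R$. By \eqref{eq:gap}, the averaged $\bP^R$-probability that $[-R,-R/2]$ or $[R/2,R]$ contains no contact is at most $Ce^{-cR}$. Given the first and the last contact in $[-R,R]$, the contacts between them form a $K_x$-renewal bridge. Write $\gd_j$ for the indicator of a contact at $j$, and fix $n\ge1$. It follows that, as $R\to\infty$,
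\[
\bE^R[\gd_0]\to\rho,\qquad\bE^R[\gd_n]\to\rho,\qquad\bE^R[\gd_0\gd_n]\to\rho\,u(n),
\]
in $L^1(\bbP)$ and uniformly in $k>R$.

Take $x'\ne x$ in the support of $\go_1$, and let $t=e^{\gb(x'-x)}-1\ne0$. Compare two modifications of $\go^R$: the first has charge $x'$ at $0$ and at $n$, and the second has $x'$ at $n$ only. The logarithm of the ratio of their partition functions $Z_{-k,k}$ is
\[
\log\frac{\bE^R[(1+t\gd_0)(1+t\gd_n)]}{\bE^R[1+t\gd_n]},\quad\text{which tends to}\quad
d_n:=\log\frac{1+2t\rho+t^2\rho\,u(n)}{1+t\rho}.
\]
Given $\iota>0$, fix $R$ such that, for each $k>R$, this logarithm is within $\iota$ of $d_n$ with probability at least $1/2$. That event involves only the charges outside $[-R,R]$. Independently of it, and with a positive probability that does not depend on $k$, the charges of $\go$ and $\go'$ in $[-R,R]$ are within $\iota/(\gb(4R+2))$ of those of the first and of the second modification respectively. Such a perturbation changes the logarithm by at most $\iota$. By \eqref{eq:D}, $\bbP(|D-d_n|\le2\iota)>0$.

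So every $d_n$ is in the support of $D$. The sequence $d_n$ converges and differs from its limit infinitely often. This proves the first claim.

In particular $D$ is carried by no lattice $(2\pi/\xi)\Z$. So $\xi\mapsto\bbE[(1-\cos\xi D)/\xi^2]$, extended by $\bbE D^2/2$ at $0$, is continuous and positive on $\R$. The derivative of $y\mapsto(1-\cos\xi y)/\xi^2$ is at most $|y|$ in absolute value. Also $D_k(\gb)\to D(\gb_0)$ in $L^2$ as $k\to\infty$ and $\gb\to\gb_0$. Hence $\bbE[(1-\cos\xi D_k)/\xi^2]$ converges to that function uniformly in $\xi$, and \eqref{eq:cos} follows.
\end{proof}

\subsection{Proof of Lemma \ref{th:IP}}
We use Gordin's martingale decomposition \cite{Go}. By \eqref{eq:mem}, $\sum_{j\ge1}\|Y_{0,j}-X_j\|_4\le C$. Since $\bbE W_n=o(n)$ for each $\gb$, it follows that $\bbE X_0=0$ and $|\bbE W_n|\le C$.

As $Y_{0,j}$ is independent of $\cF_0$, we have $\|\bbE[X_j|\cF_0]\|_4\le2\|X_j-Y_{0,j}\|_4$. So $V_n:=\sum_{j>n}\bbE[X_j|\cF_n]$ converges in $L^4$, uniformly in $\gb$. The variables $\zeta_n:=X_n+V_n-V_{n-1}$ are stationary ergodic martingale differences, and they are $L^4$-continuous in $\gb$. Since $\|\max_{j\le M}|V_{n_0+j}|\,\|_4\le CM^{1/4}$,
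\[
\Big\|\max_{j\le M}\Big|W_{n_0+j}-W_{n_0}-\sum_{i=1}^j\zeta_{n_0+i}\Big|\,\Big\|_4\le CM^{1/4}.
\]
The bound on $\osc(I)$ now follows from Burkholder's inequality, and $\sigma^2=\bbE\zeta_0(\gb_0)^2$.

By Doob's inequality, replacing $\zeta(\gb)$ by $\zeta(\gb_0)$ changes the rescaled path by $o(1)$ in probability. The invariance principle for stationary ergodic square integrable martingale differences \cite{HH} then gives the convergence to $\sigma B$.

It remains to see that $\sigma>0$. We have
\[
\zeta_0=\sum_{j\ge0}\big(\bbE[X_j|\cF_0]-\bbE[X_j|\cF_{-1}]\big)=\bbE[D|\cF_0].
\]
Exchanging $\go_0$ and $\go_0'$ changes the sign of $D$, so $\bbE[\zeta_0\go_0]=\frac12\bbE[D(\go_0-\go_0')]$. By \eqref{eq:D}, $D(\go_0-\go_0')\ge0$, with strict inequality when $D\ne0$. By Lemma \ref{th:lattice} this happens with positive probability. Hence $\zeta_0$ is not a.s.\ zero. \qed

\subsection{Proof of Lemma \ref{th:LLT}}
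We use the Fourier method for non-lattice local limit theorems \cite{St}. We create independence by conditioning, as is done for Gibbs fields in \cite{DT}.

Let $k=\lceil\ell^{1/10}\rceil$, let $\cG$ be generated by the charges outside $(a,a+\ell-k]$, and set
\[
\tilde Y_j:=\begin{cases}Y_{0,j}&\text{if }j\le a+k,\\ Y_{j-k,j}&\text{if }a+k<j\le a+\ell,\\ Y_{a+\ell-k,j}&\text{if }j>a+\ell.\end{cases}
\]
Property (1) is clear, and (2) follows from \eqref{eq:mem}. For (3) we study $\chi(\xi):=\bbE[e^{i\xi\Sigma}|\cG]$. All the estimates below are uniform in $a$.

The sum of $Y_{j-k,j}$ over $a+k<j\le a+\ell-k$ is independent of $\cG$. It differs by $O(k)$ in $L^1$ both from $\Sigma$ and from $W_{a+\ell}-W_a$. By Lemma \ref{th:IP}, for every fixed $t$,
\begin{equation}\label{eq:chi}
\chi(t/\sqrt\ell)\to e^{-\sigma^2t^2/2}\quad\text{in probability.}
\end{equation}

For an integer $r\ge1$, place $n_r:=\lfloor(\ell-2k)/(r+2k)\rfloor$ disjoint blocks of $r+2k$ sites in $(a+k,a+\ell-k]$. Call the middle $r$ sites of a block its core, and condition on all charges outside the cores. This $\sigma$-field contains $\cG$. The terms of $\Sigma$ that depend on a given core involve only charges of its block. So the modulus of the conditional characteristic function is a product of $n_r$ IID factors, and
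\[
\bbE|\chi(\xi)|\le\Theta_r(\xi)^{n_r},\qquad
\Theta_r(\xi):=\bbE\Big|\bbE\Big[\exp\Big(i\xi\sum_{j=1}^{r+k-1}Y_{j-k,j}\Big)\,\Big|\,\go_n,\ n\notin[1,r]\Big]\Big| .
\]
We choose $r$ according to the frequency.

If $2\ell^{-1/2}\le|\xi|\le\ell^{-1/4}$, take $r=\lfloor\xi^{-2}\rfloor$. Uniformly in this range $r\to\infty$, $\xi^2r\to1$ and $|\xi|k\to0$. The argument that gave \eqref{eq:chi} shows that $\Theta_r(\xi)\to e^{-\sigma^2/2}<1$ uniformly. As $n_r\ge c\ell\xi^2$, we get $\bbE|\chi(\xi)|\le e^{-c\ell\xi^2}$.

If $\ell^{-1/4}\le|\xi|\le\xi_0$, take $r=1$. By the Cauchy--Schwarz inequality and \eqref{eq:cos}, $\Theta_1(\xi)^2\le\bbE\cos(\xi D_k)\le1-c\xi^2$. Hence $\bbE|\chi(\xi)|\le e^{-c\xi^2\ell/k}\le e^{-c\ell^{2/5}}$, with $c$ depending on $\xi_0$.

Since $|\chi|\le1$, we have $\|\chi\|_8\le(\bbE|\chi|)^{1/8}$. The two bounds, \eqref{eq:chi} and dominated convergence give, for every $\xi_0$,
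\[
\sqrt\ell\int_{-\xi_0}^{\xi_0}\big\|\chi(\xi)-e^{-\sigma^2\ell\xi^2/2}\big\|_8\dd\xi\to0 .
\]
Let $\psi$ be continuous and integrable, with compactly supported Fourier transform. By Fourier inversion,
\begin{equation}\label{eq:psi}
\sup_x\Big|\sqrt\ell\;\bbE[\psi(x+\Sigma)|\cG]-g_1(x/\sqrt\ell)\int\psi\,\Big|\to0\quad\text{in }L^8 .
\end{equation}
One such function is $\psi_0(x)=\frac{\sin^2x}{x^2}+\frac{\sin^2(x+1)}{(x+1)^2}$, and $\psi_0(x)\ge c/(1+x^2)$. As $\phi$ is a Schwartz function, for every $\gd>0$ a smooth cutoff of its Fourier transform gives a $\psi$ of the above type with $|\phi-\psi|\le\gd\psi_0$. Applying \eqref{eq:psi} to $\psi$ and to $\psi_0$ yields $\limsup\|\eta\|_8\le C\gd$. Since $\gd$ is arbitrary, this proves (3). \qed

\begin{thebibliography}{99}

\bibitem{CHP} F.~Caravenna, F.~den Hollander and N.~P\'etr\'elis, \textit{Lectures on random polymers}, arXiv:1106.6204.

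\bibitem{CMY} A.~Comtet, C.~Monthus and M.~Yor, \textit{Exponential functionals of Brownian motion and disordered systems}, J. Appl. Probab. {\bf 35} (1998), 255--271.

\bibitem{DT} R.~L.~Dobrushin and B.~Tirozzi, \textit{The central limit theorem and the problem of equivalence of ensembles}, Comm. Math. Phys. {\bf 54} (1977), 173--192.

\bibitem{RP} G.~Giacomin, \textit{Random polymer models}, Imperial College Press, 2007.

\bibitem{GLZ} G.~Giacomin, A.~Legrand and M.~Zamparo, \textit{The localized phase of pinning models with correlated Gaussian disorder}, arXiv:2604.01137.

\bibitem{GTloc} G.~Giacomin and F.~L.~Toninelli, \textit{The localized phase of disordered copolymers with adsorption}, ALEA {\bf 1} (2006), 149--180.

\bibitem{GT} G.~Giacomin and F.~L.~Toninelli, \textit{Force--induced depinning of directed polymers}, arXiv:cond-mat/0610663.

\bibitem{GZ1} G.~Giacomin and M.~Zamparo, \textit{Concentration and fluctuation phenomena in the localized phase of the pinning model}, arXiv:2405.16991.

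\bibitem{GZ2} G.~Giacomin and M.~Zamparo, \textit{Pinning models with contact number constraint: the effect of disorder}, arXiv:2507.10707.

\bibitem{Go} M.~I.~Gordin, \textit{The central limit theorem for stationary processes}, Soviet Math. Dokl. {\bf 10} (1969), 1174--1176.

\bibitem{HH} P.~Hall and C.~C.~Heyde, \textit{Martingale limit theory and its application}, Academic Press, 1980.

\bibitem{JW} E.~J.~Janse van Rensburg and S.~G.~Whittington, \textit{Adsorbed self-avoiding walks subject to a force}, J. Phys. A {\bf 46} (2013), 435003.

\bibitem{KNP} Y.~Kafri, D.~R.~Nelson and A.~Polkovnikov, \textit{Unzipping vortices in type-II superconductors}, arXiv:0706.2684.

\bibitem{LMF} P.~Le Doussal, C.~Monthus and D.~S.~Fisher, \textit{Random walkers in 1-D random environments: exact renormalization group analysis}, arXiv:cond-mat/9811300.

\bibitem{LN1} D.~K.~Lubensky and D.~R.~Nelson, \textit{Pulling pinned polymers and unzipping DNA}, Phys. Rev. Lett. {\bf 85} (2000), 1572--1575.

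\bibitem{LN2} D.~K.~Lubensky and D.~R.~Nelson, \textit{Single molecule statistics and the polynucleotide unzipping transition}, Phys. Rev. E {\bf 65} (2002), 031917.

\bibitem{Sp} F.~Spitzer, \textit{A combinatorial lemma and its application to probability theory}, Trans. Amer. Math. Soc. {\bf 82} (1956), 323--339.

\bibitem{St} C.~Stone, \textit{A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. {\bf 36} (1965), 546--551.

\end{thebibliography}
\end{document}
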